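\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Diagrammatic unlinking over one-sided surfaces]{Diagrammatic unlinking of oriented links over the projective plane and other one-sided surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mroczkowski proved that crossing changes turn any link diagram in $\R P^3$ into a diagram of a standard nonoriented unlink. We show that the same holds for oriented links, if the unlink is suitably oriented. Orientations and numbering of the components can be prescribed together if and only if at most four components are noncontractible. For diagrams on any other surface in an orientable 3-manifold, both can be prescribed under a condition on multiple one-sided curves, which always holds for knots. On no nonorientable surface can all homotopy classes be treated in this way.
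\end{abstract}
\maketitle

\section{Introduction}

A collection of circles immersed in a surface inside a 3-manifold can be pushed off itself in many ways. One may ask whether this can be done so that the resulting link depends only on the homotopy class of the immersion.

For $\R P^2\subset\R P^3$ an answer is given in \cite[Theorem 1]{M}. An immersion with $p$ contractible and $q$ noncontractible components can be perturbed into the standard unlink $L_{p,q}$, if the orientations and the numbering of the components are disregarded. Here $L_{p,q}$ is the split union of a trivial $p$-component link and the $q$ projective lines defined by $q$ complex lines in $\C^2$. An example with $q=4$ in \cite[Section 7]{M} shows that the complex orientations of these lines cannot always be obtained. That example does not exclude other orientations, or other links in place of $L_{p,q}$.

Let $F$ be a connected surface without boundary, not necessarily compact, in an orientable 3-manifold. Let $E(F)$ be its open tubular neighborhood. Let $S$ be a closed oriented 1-manifold and $\alpha$ a homotopy class of maps $S\to F$. We call an embedding $U:S\to E(F)$ a {\it universal link} for $\alpha$ if every immersion in $\alpha$ can be turned, by an arbitrarily $C^1$-small regular homotopy, into an embedding isotopic to $U$ in $E(F)$. No self-diffeomorphism of $S$ is allowed here. As $E(\R P^2)$ is the complement of a point in $\R P^3$, isotopy in $E(\R P^2)$ is the same as isotopy in $\R P^3$.

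The {\it balanced unlink} is $L_{p,q}$ with the complex orientation on $\lceil q/2\rceil$ of its lines and the opposite orientation on the others.

\begin{theorem}\label{projective}
Let $\alpha$ be a homotopy class of maps $S\to\R P^2$ with $p$ contractible and $q$ noncontractible components.
\begin{enumerate}
\item[(a)] Every immersion in $\alpha$ can be turned, by an arbitrarily small regular homotopy in $\R P^3$, into an embedding whose image is isotopic to the balanced unlink as an oriented link.
\item[(b)] The class $\alpha$ has a universal link if and only if $q\le4$.
\end{enumerate}
\end{theorem}

A closed curve in $F$ is {\it one-sided} if it reverses orientation, and {\it primitive} if it generates a maximal cyclic subgroup of $\pi_1F$.

\begin{theorem}\label{surfaces}
Let $F\ne\R P^2$. Suppose that, whenever two one-sided components of $\alpha$ are homotopic to powers $\gamma^m$ and $\gamma^n$ of the same primitive curve, $|m|=|n|$. Then $\alpha$ has a universal link. This applies in particular if $S$ is connected, if all one-sided components are primitive, or if $F$ is orientable.
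\end{theorem}

The assumption on the exponents cannot be dropped.

\begin{theorem}\label{unequal}
Let $\gamma$ be a primitive one-sided curve on $F\ne\R P^2$. For large $N$, the class formed by five copies of $\gamma$ and $N$ copies of $\gamma^3$ has no universal link.
\end{theorem}

Thus all homotopy classes on $F$ have universal links if and only if $F$ is orientable. We do not decide exactly which classes with unequal exponents have universal links, nor whether Theorem \ref{unequal} remains true when self-diffeomorphisms of $S$ are allowed.

The closest earlier work is the following. In \cite{M2} oriented diagrams in $\R P^3$ are reduced to standard diagrams with some lines reversed, but the number of reversed lines depends on the diagram. For orientable surfaces, Smythe \cite{S} used orderings of surface groups to show that every projection of a contractible knot carries a diagram of the unknot (see also \cite{CR}). Nikonov \cite[Section 4.4]{N} used orderings to lift flat knots on oriented surfaces compatibly with the Reidemeister moves; such a lifting, when it exists, gives a universal knot. The orientable case of Theorem \ref{surfaces} follows the same idea and is included because the nonorientable case needs it. The subject of this paper is the nonorientable case, where one-sided components cannot be put one above another.

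Theorem \ref{projective} is proved in Sections \ref{oriented} and \ref{five}, Theorem \ref{surfaces} in Section \ref{other}, and Theorem \ref{unequal} in Section \ref{counter}.

\section{Link diagrams on a surface}

We view $E(F)$ as a line bundle over $F$. For orientable $F$ it is $F\times\R$. Otherwise it is the quotient of $\hat F\times\R$ by $(u,z)\mapsto(\iota u,-z)$, where $\iota$ is the involution of the orientation covering $\hat F$. In that case the complement of the zero section is $\hat F\times(0,\infty)$.

A {\it link} is an embedding $S\to E(F)$, so its components are numbered and oriented. A {\it shadow} is an immersion $S\to F$ whose only multiple points are transversal double points, called {\it crossings}. Its {\it faces} are the components of the complement of its image. A {\it diagram} is a shadow with over- and undercrossing information. A link {\it lies over} a shadow $f$ if it is isotopic to a link whose projection is $f$.

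A link is universal for $\alpha$ if and only if it lies over every shadow in $\alpha$. Indeed, every immersion is arbitrarily close to a shadow, and the fibers of $E(F)$ can be contracted. Conversely, an embedding close to a shadow $f$ projects to a shadow that differs from $f$ only by isotopies of $F$ and $S$.

A sublink of a universal link is universal for its own class, since any shadow can be completed by further curves. We will use curves with corners and with segments of fibers, which we call {\it vertical}. Corners are to be rounded and vertical segments slightly tilted.

\section{Descending diagrams in the annulus and the M\"obius band}

\subsection{The annulus}
We recall the usual construction with an outermost basepoint (compare \cite{HK}).

\begin{lemma}\label{annulus}
Every homotopy class of a single curve in the sphere, the plane or the open annulus has a universal knot.
\end{lemma}
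\begin{proof}
In the sphere and the plane a descending diagram gives the unknot. In $S^1\times\R$ we may assume, after an isotopy, that the coordinate $y\in\R$ attains its maximum on the shadow only at a point $u$ fixed in advance, which is a corner and not a crossing. Parametrize the shadow by $t\in[0,1]$ starting from $u$, give it the height $1-t$, and close it by a vertical segment over $u$.

Two homotopic shadows of this form lift to paths in $\R^2$ with common endpoints. Interpolate linearly between them. The descending arc stays embedded, and it avoids the vertical segment because $y<y(u)$ for $0<t<1$. So the two knots are isotopic.
\end{proof}

\subsection{The M\"obius band}
Write $\zeta=y+iz$ and
$$B=\R^2/(x,y)\sim(x+1,-y),\qquad V=E(B)=(\R\times\C)/(x,\zeta)\sim(x+1,-\zeta).$$
The {\it winding number} of a closed curve is the increment of $x$ along it. It is odd exactly for one-sided curves. For odd $n$, $e=\pm1$ and $r>0$, let $T(n,e,r)$ be the knot
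$$\zeta=r\exp(e\pi ix/|n|),$$
oriented so that its winding number is $n$.

The {\it amplitude} of a component of a shadow is the maximum of $|y|$ on it. After a small isotopy of $B$, the amplitudes are positive and distinct, and each is attained at a single point, which is not a crossing. We always assume this, and call that point the {\it basepoint} of the component.

\begin{lemma}\label{nested}
Let a shadow in $B$ have components with odd winding numbers $n_j$ and amplitudes $r_j$. For any signs $e_j$, the link with components $T(n_j,e_j,r_j)$ lies over it.
\end{lemma}
\begin{proof}
We may assume that $n_j>0$, that $r_1>r_2>\dots$, and that the basepoints are corners. Lift the $j$-th component to a path $(x_j(t),y_j(t))$, $t\in[0,1]$, with $y_j(0)=r_j$ and $y_j(1)=-r_j$. Choose positive decreasing linear functions $h_j$ on $[0,1]$ with $\min h_j>\max h_{j+1}$. Give the path the height $z=e_jh_j(t)$, and join its ends to the level $z=0$ by vertical segments. In $V$ these form one vertical segment, which closes the path.

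The result is a link. Indeed, $|z|$ is injective on the union of the nonvertical parts. On the $j$-th vertical segment, $|y|=r_j$ and $|z|\le\max h_j$. The $k$-th nonvertical part has $|z|>\max h_j$ if $k<j$, and its interior has $|y|<r_j$ if $k\ge j$.

These conditions persist when $y_j(t)$ is deformed linearly to $r_j(1-2t)$. After this isotopy, the coordinate $\zeta$ of the $j$-th component runs through half of the boundary of a parallelogram $Q_j$ centered at $0$, in the direction $e_j$. The parallelograms are nested, so the link projects injectively to $\C/\pm1$. We may therefore deform the coordinate $x$ linearly to $e_jn_j\arg\zeta/\pi$. A radial isotopy then takes each $\partial Q_j$ to the circle of radius $r_j$.
\end{proof}

\begin{corollary}\label{equal}
A class in $B$ whose winding numbers are all $\pm n$, with $n$ odd and positive, has a universal link.
\end{corollary}
\begin{proof}
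Take all $e_j=1$. The components are then orbits of the free action $(x,\zeta)\mapsto(x+s,\zeta e^{\pi is/n})$ of $\R/n\Z$ on $V\setminus\{\zeta=0\}$, and their orientations are determined by the class. The orbit space is a connected surface. So any two numbered collections of the same number of distinct orbits are isotopic.
\end{proof}

\section{Unlinking oriented link diagrams in $\R P^3$}\label{oriented}

We view $\R P^3$ as the set of real lines $[w:\zeta]$ in $\C^2$, with $\R P^2$ given by $\zeta\in\R$. The map $(x,\zeta)\mapsto[e^{\pi ix}:\zeta]$ embeds $V$ in $\R P^3$ and takes $B$ to $\R P^2\setminus[0:1]$. It takes $T(\pm1,1,r)$ to the complex line $\zeta=rw$, and $T(\pm1,-1,r)$ to the line $\zeta=r\bar w$.

\subsection{Simple shadows}
A shadow in $\R P^2$ is {\it simple} if each component is embedded and noncontractible. The next lemma is the elimination of contractible components and of dashed parts from \cite{M}. We include a proof, to keep track of orientations.

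\begin{lemma}\label{simple}
Let $f$ be a shadow in $\R P^2$ with $p$ contractible components. There is a simple shadow $f'$, defined on the other components of $S$, such that for any link $L$ over $f'$ the split union of $L$ and a trivial $p$-component link lies over $f$.
\end{lemma}
\begin{proof}
Lift the contractible components to $S^2$ and make them a trivial link in $S^2\times(1,2)$. Keep the other components in $|z|<1$. This reduces the lemma to the case $p=0$.

A self-crossing divides a noncontractible component into two loops, one of which is contractible. Take such a contractible loop that contains no smaller one, and let $X$ be its crossing. Its lift to $S^2$ is embedded, so it bounds a disk $D$ whose angle at the lift of $X$ is less than $\pi$. Erase the loop, and consider a link in $|z|<1$ that projects to the new shadow. Add a small kink at $X$, raise the loop of the kink to $S^2\times\{2\}$, and spread it over $D\times\{2\}$. This isotopy gives a link that projects to the old shadow, with the correct orientations. We conclude by induction on the number of crossings.
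\end{proof}

Let $K_1,\dots,K_q$ be a simple shadow. The preimage of $K_j$ divides $S^2\subset\C\times\R$ into two disks, which are exchanged by the antipodal map. Let $u\in S^2$ be off the preimage of $K_j$. Rotate $u$ to the pole $(0,1)$. Then $K_j$ becomes a curve in $B$ with winding number $\pm1$, which we denote by $\sigma_j(u)$. The function $\sigma_j$ is $1$ on one of the disks and $-1$ on the other. In particular $\sigma_j(-u)=-\sigma_j(u)$. Note that rotations of $S^2$ extend to isotopies of $\R P^3$.

\subsection{The balanced unlink}
\begin{proof}[Proof of Theorem \ref{projective}(a)]
By Lemma \ref{simple} we may assume that the shadow is simple. Let $k(u)$ be the number of $j$ with $\sigma_j(u)=-1$. Along a generic path from $u$ to $-u$ this number goes from $k(u)$ to $q-k(u)$ by steps of $\pm1$. So it equals $\lfloor q/2\rfloor$ at some point. Rotate that point to the pole and apply Lemma \ref{nested} with all $e_j=1$. We get $q$ complex lines, exactly $\lfloor q/2\rfloor$ of which are reversed.
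\end{proof}

\subsection{Four noncontractible components}
Let $M_1,M_2$ be real linear maps from the first factor of $\C^2$ to the second, and $M_3,M_4$ real linear maps from the second to the first. Suppose that all have norm less than $1$ and that
$$\det(M_1-M_2)>0>\det(M_3-M_4).$$
Their graphs, oriented by projection to their domains, define four disjoint oriented lines in $\R P^3$. The set of such quadruples is connected: scale them down, move $M_2$ and $M_4$ to $0$ keeping the differences fixed, and use that the matrices with a given sign of the determinant form a connected set. So they define a single link $W$ up to isotopy. The exchange of the two factors is unitary, hence isotopic to the identity, so their roles may be exchanged.

Give the pair $\{1,2\}$ the sign $+1$ and the pair $\{3,4\}$ the sign $-1$.

\begin{definition}
Let $K_1,\dots,K_4$ be a simple shadow. A face of its preimage in $S^2$ is {\it good} if, for one of these two pairs:
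\begin{enumerate}
\item the face is adjacent to both curves of the pair;
\item on the face, $\sigma_j$ equals the sign of the pair for some $j$ in the pair;
\item on the face, $\sigma_k=1$ for both $k$ in the other pair.
\end{enumerate}
\end{definition}

\begin{lemma}\label{good}
There is always a good face.
\end{lemma}
\begin{proof}
The products $\sigma_1\sigma_2$ and $\sigma_3\sigma_4$ are defined on $\R P^2$, off the corresponding curves. Suppose that $\sigma_3\sigma_4=1$ at a crossing of $K_1$ and $K_2$. Then $\sigma_3=\sigma_4=1$ at one of its lifts, and one of the faces at this lift is good. The same holds if $\sigma_1\sigma_2=1$ at a crossing of $K_3$ and $K_4$. So assume that there are no such crossings.

Consider the faces in $\R P^2$ on which $\sigma_1\sigma_2=\sigma_3\sigma_4=1$. At each crossing of $K_1$ and $K_3$, exactly one of the four corners belongs to such a face. The number of these crossings is odd, so one such face has an odd number of corners formed by $K_1$ and $K_3$. By our assumption, the indices of its successive sides form a closed walk in the cycle with vertices $1,3,2,4$. The walk uses one edge an odd number of times, so it uses every edge. Thus the face is adjacent to all four curves.

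Take its lift on which $\sigma_1=\sigma_2=1$. It is good for the pair $\{1,2\}$ if $\sigma_3=\sigma_4=1$, and for the pair $\{3,4\}$ if $\sigma_3=\sigma_4=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projective}(b) for $q\le4$]
By Lemma \ref{simple} and passage to sublinks, it suffices to show that $W$ lies over every simple shadow with four components. Rotate a point of a good face to the pole. Let $\{i,j\}$ be the pair in the definition, with $\sigma_j$ equal to its sign, and let $\{k,l\}$ be the other pair. Push fingers of $K_j$ and then of $K_i$ towards the pole inside the face, and rescale $y$. In this way we arrange that $r_i>r_j>1>r_k>r_l$.

Apply Lemma \ref{nested} with $e_i=\sigma_i$, $e_j=\sigma_j$, and with $e_k=e_l$ equal to the sign of $\{k,l\}$. The $m$-th component is the graph of a map $A_m$, equal to $w\mapsto r_mw$ if $e_m=1$ and to $w\mapsto r_m\bar w$ if $e_m=-1$. Its projections to the two factors have the signs $\sigma_m$ and $e_m\sigma_m$. So the four components are the graphs of $A_k,A_l,A_i^{-1},A_j^{-1}$, oriented by their domains, and these maps have norm less than $1$. Finally, $\det(A_k-A_l)$ has the sign $e_k$ and $\det(A_i^{-1}-A_j^{-1})$ has the sign $e_j$. So the link is $W$.
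\end{proof}

\section{Unlinking diagrams on other surfaces}\label{other}

In the first two subsections $F\ne S^2,\R P^2$. Let $G=\pi_1F$, let $\tilde F$ be the universal covering, and let $\nu:G\to\{\pm1\}$ be the orientation character. A finitely generated subgroup of $G$ is free, or is the group of a closed aspherical surface covering $F$. Every nontrivial element is a power of a primitive one. We consider a $G$-set $X$ of one of two types:
\begin{enumerate}
\item[(i)] $F$ is orientable and $X=G/C$, where $C$ is trivial or maximal cyclic;
\item[(ii)] $X=G/C_1\sqcup\dots\sqcup G/C_r$, where the $C_k$ are pairwise nonconjugate maximal cyclic subgroups with one-sided generators.
\end{enumerate}

\subsection{Ordering the sheets}
For type (i) the next lemma is known, see \cite{ADS}. Its proof adapts the argument of Burns and Hale \cite{BH} to twisted coefficients.

\begin{lemma}\label{order}
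There is a linear order on $X$ which is preserved by each $g\in G$ with $\nu(g)=1$ and reversed by each $g$ with $\nu(g)=-1$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be a $G$-invariant simple graph with vertex set $X$ and finitely many orbits of edges. We show that its edges can be directed, with no directed cycle, so that $g$ preserves or reverses directions according to $\nu(g)$. By compactness the same then holds for the complete graph on $X$, which proves the lemma.

We use induction on the number of orbits of edges. Let $\Gamma_0$ be a component of $\Gamma$ containing an edge, and let $H$ be its stabilizer. Vertices or edges of $\Gamma_0$ in the same $G$-orbit are in the same $H$-orbit, and $H$ contains the stabilizers of the vertices of $\Gamma_0$. So $H$ acts on a connected graph with finite quotient and cyclic vertex stabilizers. Hence $H$ is finitely generated. We look for an action of $H$ on $\R$ of the form $g\cdot t=\nu(g)t+c(g)$, and a nonconstant equivariant function $h$ on the vertices of $\Gamma_0$.

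Type (i). After conjugating $C$, the vertex set of $\Gamma_0$ is $H/C$, with $H\ne C$. If $C$ is trivial, then $b_1(H)\ge1$. Otherwise $H$ is a noncyclic group of an orientable surface, so $b_1(H)\ge2$. In both cases there is a nonzero homomorphism $c:H\to\R$ vanishing on $C$. Put $h(gC)=c(g)$.

Type (ii). The group $H$ is not cyclic. Otherwise, by maximality, it would be the stabilizer of every vertex of $\Gamma_0$. As the $C_k$ are not conjugate, these vertices would lie in one $G$-orbit, hence in one $H$-orbit, so there would be only one.

Let $\R_\nu$ be $\R$ with the action $\nu$. Since $H$ contains a one-sided element, $H^0(H;\R_\nu)=0$. Therefore
$$\dim H^1(H;\R_\nu)=\dim H^2(H;\R_\nu)-\chi(H)>0.$$
Indeed, if $H$ is free then $\chi(H)<0$. If $H$ is a closed surface group, then $\chi(H)\le0$ and $H^2(H;\R_\nu)=\R$ by Poincar\'e duality. A cocycle $c$ representing a nonzero class gives an action on $\R$ without a global fixed point. A generator of the stabilizer of a vertex $v$ acts as a reflection; let $h(v)$ be its center. The function $h$ is equivariant. It is not constant, since there is no global fixed point.

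Now direct each edge of $\Gamma_0$ on which $h$ is not constant towards the larger value. Carry these directions to the translates of $\Gamma_0$, with the twist $\nu$. This is consistent because $h$ is equivariant. The remaining edges form fewer orbits, and we direct them by induction. A directed cycle using an edge of the first kind would give a cycle in $\Gamma_0$ along which $h$ is monotone and not constant. So there is no directed cycle.
\end{proof}

\subsection{Passing from a covering to the surface}
Let $\rho:F'=(\tilde F\times X)/G\to F$ be the covering with fiber $X$. For type (i), $F'$ is a plane or an open annulus. For type (ii) it is a disjoint union of $r$ open M\"obius bands. The covering $\rho$ induces a covering $\rho_*:E(F')\to E(F)$. The use of an order to separate the sheets of a covering goes back to Farrell \cite{F}.

\begin{lemma}\label{transfer}
If a class $\alpha'$ on $F'$ has a universal link, then so has $\alpha=\rho\circ\alpha'$. If all components of $\alpha'$ are one-sided, the converse holds too.
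\end{lemma}
\begin{proof}
A lift of $u\in F$ to $\tilde F$ identifies $\rho^{-1}(u)$ with $X$, and the fiber $E_u$ of $E(F)$ with $\R$. By Lemma \ref{order}, the notion of a strictly increasing map from a subset of $\rho^{-1}(u)$ to $E_u$ does not depend on the lift.

For compact $A\subset F'$ there is a smooth section $\eta$ of $E(F')$ which is strictly increasing on every set $A\cap\rho^{-1}(u)$. Indeed, over a small disk only finitely many sheets meet $A$, and we can take suitable constants on them. These local sections are glued by a partition of unity on $F$, as the condition is convex.

Let $L$ be a link in $E(F')$ that projects into $A$. By compactness, for large $\lambda$ the map $\rho_*(L+\lambda\eta)$ does not identify points on different sheets. So it is a link in $E(F)$. The same holds uniformly for a compact family of links and sections. Enlarging $A$ when necessary and using convexity, we see that the isotopy class of $\rho_*(L+\lambda\eta)$, for large $\lambda$, depends only on that of $L$. If $L$ projects to $f'$, this link projects to $\rho f'$. Every shadow in $\alpha$ lifts to a shadow in $\alpha'$, so the first statement follows.

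An order reversing bijection of $X$ has at most one fixed point. So a one-sided loop has at most one closed lift to $F'$. Suppose that all components are one-sided, let $U$ be universal for $\alpha$, and let $U'$ be its unique lift to $E(F')$. Given a shadow $f'$ in $\alpha'$, perturb it so that $\rho f'$ is a shadow; this does not change the links over $f'$. An isotopy from a link projecting to $\rho f'$ to $U$ lifts to an isotopy from a link projecting to $f'$ to $U'$. Thus $U'$ is universal.
\end{proof}

\subsection{Existence of universal links}
\begin{proof}[Proof of Theorem \ref{surfaces}]
Suppose that $F$ is orientable. We put the components in disjoint layers of $F\times\R$, in a fixed order, so it suffices to consider one component. For $F=S^2$ use Lemma \ref{annulus}. Otherwise the class lifts to a covering of type (i), and Lemmas \ref{annulus} and \ref{transfer} apply.

Suppose that $F$ is nonorientable. Fix a lift to $\hat F$ of the class of the two-sided components. By the orientable case it has a universal link, which we put in $\hat F\times(1,2)\subset E(F)$. The class of the one-sided components lifts to a covering of type (ii). By assumption, in each of its M\"obius bands the winding numbers agree up to sign. Corollary \ref{equal} and Lemma \ref{transfer} give a universal link for these components, which we put in $|z|<1$. The union of the two links is universal.
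\end{proof}

\section{The case of five or more lines}\label{five}

\subsection{Signs and determinants}
For disjoint oriented noncontractible knots $K,K'\subset\R P^3$, let $\eps(K,K')$ be the linking number of their preimages in $S^3$. It is the sum of the signs of their common crossings in any diagram. If they cross once, it determines that crossing. For a link $L\subset\R P^3$, let $d(L)$ be the determinant of its preimage in $S^3$, that is, the absolute value of the Alexander polynomial at $-1$. It does not depend on orientations or numbering.

Denote the standard braid generators by $s_i$, with positions counted by increasing $y$, and the positive half twist by $\Delta$. A braid $\beta$ placed in $0\le x\le1$ closes to a link in $V\subset\R P^3$. The preimage of this link in $S^3$ is the ordinary closure of $\beta\Delta\beta\Delta^{-1}$.

The following lemma expresses the four-component example of \cite[Section 7]{M} in terms of $d$.

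\begin{lemma}\label{four}
Let $L$ have a diagram on four oriented straight lines in general position, with all six crossings of the same sign. Then $d(L)=0$ if and only if $\sigma_1=\dots=\sigma_4=1$ at some point of $S^2$. Both cases occur.
\end{lemma}
\begin{proof}
Passing to the mirror image if necessary, assume that the crossings are positive. If there is such a point, rotate it to the pole. Then $L$ is given by the braid $\Delta$. Its preimage is the $(4,4)$ torus link, with Alexander polynomial $(1-t)(1-t^4)^2$. So $d(L)=0$.

If there is no such point, the linear forms on $\R^3$ with signs $\sigma_j$ satisfy a linear relation with positive coefficients. Up to positive factors, all such quadruples of forms are linearly equivalent. So they all give the same value of $d$.

Now the braid $(s_1^{-1}s_3^{-1}s_2)^2$ has a diagram on the lines $y=\re(ve^{\pi ix})$, $v^4=1$. All its crossings become positive when the second and third strands are reversed. Its preimage is the closure of $(s_1^{-1}s_3^{-1}s_2)^4$. This is a connected alternating diagram, so $d\ne0$. Hence this example is of the second kind.
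\end{proof}

\subsection{Nonexistence of a universal link}
\begin{proof}[Proof of Theorem \ref{projective}(b) for $q\ge5$]
Passing to a sublink, suppose that $U$ is universal for five noncontractible curves. It lies over five straight lines, so the numbers $\eps_{ij}$ of its pairs of components are $\pm1$. On a simple shadow whose components cross pairwise once, a diagram is determined by these numbers. Hence all such diagrams with the same numbers $\eps_{ij}$ as a given sublink of $U$ represent that sublink, and have the same $d$.

Reversing or renumbering components of $U$ gives another universal link. By Lemma \ref{four}, no reversals can make all six signs of four components equal. Reverse components so that $\eps_{j5}=1$ for all $j$, and consider the graph of the negative pairs on $\{1,2,3,4\}$. It has no triangle and no three pairwise nonadjacent vertices, since with the fifth component these would give a forbidden quadruple. So it is a 4-cycle, two disjoint edges, or a path with three edges. In the first two cases $\{1,2,3,4\}$ is itself forbidden. So the graph is a path.

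In the word $\Delta=(s_1s_3s_2s_4)^2s_1s_3$ change crossings in two ways:
$$\beta_1=(s_1s_3^{-1}s_2^{-1}s_4)^2s_1s_3^{-1},\qquad
\beta_2=s_1^{-1}s_3^{-1}s_2^{-1}s_4\,s_1s_3s_2s_4\,s_1s_3 .$$
For $\beta_2$ the negative pairs are $21,14,43$. For $\beta_1$ they are $34,41,15,52,23$, and after reversing the first two strands they are $13,34,42$. Both graphs are paths with three edges. So the two links must have the same $d$.

The preimage of the first link is the closure of $(s_1s_3^{-1}s_2^{-1}s_4)^5$. Since $\beta_2=(s_1s_3s_2^2s_1s_3)^{-1}\Delta$, the preimage of the second is the closure of $(s_1^2s_3^2s_2^2)^{-2}\Delta^2$. The determinant of the closure of a 5-braid $\beta$ is $|\det(I-\psi(\beta))|$, where $\psi$ is the reduced Burau representation at $-1$ \cite[Theorem 3.11]{B}. Here $\psi(\Delta^2)=-I$, and in a suitable basis $\psi(s_i)$ sends $v_{i\pm1}$ to $v_{i\pm1}\pm v_i$ and fixes the other basis vectors. It follows that the characteristic polynomial of $\psi(s_1^{a_1}s_3^{a_3}s_2^{a_2}s_4^{a_4})$ is
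$$(t-1)^4+(a_1a_2+a_2a_3+a_3a_4)\,t(t-1)^2+a_1a_2a_3a_4\,t^2 .$$
For the exponents $(1,-1,-1,1)$ and $(2,2,2,0)$ this gives
$$\phi_1(t)=t^4-5t^3+9t^2-5t+1,\qquad \phi_2(t)=(t-1)^2(t^2+6t+1).$$
So the two values of $d$ are
$$\prod_{t^5=1}|\phi_1(t)|=\bigl((11-3\sqrt5)(11+3\sqrt5)\bigr)^2=76^2,\qquad |\phi_2(i)\phi_2(-i)|=12^2 .$$
This is a contradiction.
\end{proof}

\section{The case of unequal exponents}\label{counter}

We now prove Theorem \ref{unequal}. By the converse part of Lemma \ref{transfer}, with $X=G/\langle\gamma\rangle$, we may assume that $F=B$. Suppose that $U$ is universal for five curves of winding number $1$ and $N$ curves of winding number $3$. We first use shadows with few crossings to restrict the linking numbers of $U$. Then we give a shadow on which these restrictions cannot be met.

\subsection{The threefold covering}
Let $\tilde V=(\R\times\C)/(x,\zeta)\sim(x+3,-\zeta)$. It covers $V$, with the deck transformation $\tau(x,\zeta)=(x+1,-\zeta)$ of order three. Dividing $x$ by $3$ identifies $\tilde V$ with $V\subset\R P^3$, so $\eps$ and $d$ are defined in $\tilde V$.

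A component of winding number $1$ has a connected preimage, which we denote by the same letter. A component $K$ of winding number $3$ has three lifts. In $U$ we mark one of them as $K^0$ and put $K^a=\tau^aK^0$, $a\in\Z/3$. An isotopy carries these marks to any diagram of $U$.

For $v\in\C\setminus0$ let $k_v$ be the curve $y=\re(ve^{\pi ix/3})$, $0\le x\le3$, in $B$. Its lifts are straight lines, given by the same formula with the {\it parameters} $v,\omega v,\omega^2v$, where $\omega=e^{2\pi i/3}$. The transformation $\tau$ multiplies the parameter by $\omega$. The core $y=0$ lifts to the line with parameter $0$. Several curves $k_v$ and the core form a shadow if no three parameters are collinear. We call such a shadow {\it linear}. Any two of its lifted curves cross once. Hence in $U$ we have $\eps=\pm1$ for any two lifted components, at least one of which comes from winding number $3$.

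If $N$ is large, the pigeonhole principle and Ramsey's theorem give a sublink of the following form. It has components $P_0,P_1,P_2$ of winding number $1$ and $28^3$ components $K_i$ of winding number $3$. All the numbers $\eps(K_i^a,P_k)$ are equal, and there is a function $e:\Z/3\to\{\pm1\}$ with
$$\eps(K_i^a,K_j^b)=e(a-b)\qquad\text{for } i>j .$$
The reflection $z\mapsto-z$ takes universal links to universal links. So we may assume that $\eps(K_i^a,P_k)=1$.

\begin{lemma}\label{positive}
At least one of $e(1)$ and $e(-1)$ equals $1$.
\end{lemma}
\begin{proof}
Suppose that both are $-1$. For distinct $i,j,l$ consider the links
$$K_i^0\cup K_j^1\cup K_l^2\cup P_0\qquad\text{and}\qquad K_i^0\cup K_j^2\cup K_l^1\cup P_0 .$$
In each of them all six signs are $-1$ once $P_0$ is reversed. Take a diagram on a linear shadow, and let $v_1,v_2,v_3$ be the parameters of the first three lines of one of these links. The functions $\sigma$ are the signs of the forms $y-\re(v_mw)$ and $-y$ on $\C\times\R$. By Lemma \ref{four}, $d\ne0$ if and only if the triangle $v_1v_2v_3$ contains $0$.

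First put seven of the $K_i$ over curves $k_v$ with all $v$ close to $1$. For three of them, say $K_i,K_j,K_l$, the marked lifts have parameters close to the same cube root of unity. Then both triangles contain $0$, so both links have $d\ne0$.

Next put these three components over $k_1,k_\theta,k_{\theta^2}$, where $\theta=e^{2\pi i/9}$. For a triangle with one vertex from each component, measure the counterclockwise angles at $0$ from the first vertex to the second, from the second to the third, and from the third to the first. In units of $2\pi/9$ they belong to $\{1,4,7\}$. The triangle contains $0$ exactly when they are $1,4,4$ in some order. Passing from the first link to the second adds $3$ modulo $9$ to each angle. So the two triangles cannot both contain $0$, a contradiction.
\end{proof}

Reversing the numbering of the $K_i$ if necessary, we may assume that
\begin{equation}\label{signs}
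\eps(K_i^{a+1},K_j^a)=1\quad\text{for } i>j,\qquad \eps(K_i^a,P_k)=1 .
\end{equation}

\subsection{A shadow over which $U$ does not lie}
Identify the indices $i$ with the triples $(i_0,i_1,i_2)\in\{1,\dots,28\}^3$ in lexicographic order. Put $t_k=2k/3$ for $k\in\Z$, and read the index of $P_k$ modulo $3$. Let $c_i(x)$ be a generic linear combination of $\cos\pi x$ and $\sin\pi x$ which is very close to
$$\sum_{k=0}^2 i_k\cos\pi\Bigl(x-t_k-\frac13\Bigr).$$
For $i\ne j$ the zeros of $c_i-c_j$ are simple, are spaced by $1$, and avoid $\frac13\Z$. If $i>j$ differ only in the coordinate $k$, then $c_i>c_j$ on $[t_k,t_{k+1}]$.

Take $\delta>0$ small and $R$ large, and consider the curves
$$K_i:\ y=c_i(x)+\delta\cos(\pi x/3),\qquad P_k:\ y=-R\sin\pi(x-t_k).$$
Remove triple points, if any, by a small perturbation. In the threefold covering of this shadow, all lifts of $K_i$ are $C^1$-close to the graph of $c_i$. A lift of $K_i$ crosses a lift of $K_j$ once near each zero of $c_i-c_j$, and nowhere else. It crosses $P_k$ exactly three times, near $x=t_k$, $t_k+1$ and $t_k+2$.

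Suppose that our sublink has a diagram on this shadow. By \eqref{signs}, exactly one of the last three crossings is negative. Applying $\tau$, we see that exactly one lift of $K_i$ has a negative crossing with $P_k$ near $x=t_k$. Denote it by $K_i^{u_i(k)}$. As $t_{k+3}=t_k+2$, we have
$$u_i(k+3)=u_i(k)+2 .$$
There are $27$ functions $u:\Z\to\Z/3$ with this property. So one of them equals $u_i$ for more than $28^2$ indices $i$. For this function choose $k\in\{0,1,2\}$ with $u(k)\ne u(k+1)$. Two of these indices, $i>j$, differ only in the coordinate $k$. Then $c_i>c_j$ on $[t_k,t_{k+1}]$. Let $x_*$ be the first zero of $c_i-c_j$ after this interval.

\begin{lemma}\label{negative}
For $l=k$ and for $l=k+1$, the crossing of $K_i^{u(l)+1}$ and $K_j^{u(l)}$ near $x_*$ is negative.
\end{lemma}
\begin{proof}
Just before $x=t_l$, the curves $K_j^{u(l)}$, $K_i^{u(l)+1}$, $P_l$ come in this order of increasing $y$. The negative crossing of the first with $P_l$ is near $t_l$, and that of the second is near $t_l+1$. So these three curves are given in $\tilde V$ by the braid
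$$\beta=(s_2s_1^{-1})\,s_2^{\kappa_1}\,(s_1^{-1}s_2)\,s_1^{\kappa_2}\,(s_2s_1)\,s_2^{\kappa_3},$$
where $\kappa_1,\kappa_2,\kappa_3$ are the signs of the crossings of the first two curves near $x_*$, $x_*+1$, $x_*+2$. By \eqref{signs}, $\kappa_1+\kappa_2+\kappa_3=1$. Suppose that $\kappa_1=1$. Then $\kappa_2+\kappa_3=0$, and the relation $s_1^{\kappa_2}s_2s_1=s_2s_1s_2^{\kappa_2}$ gives
$$\beta=(s_2s_1^{-1})^2s_2^2s_1=(s_2s_1^{-1})^3\Delta .$$
On the other hand, $K_i\cup K_j\cup P_l$ lies over a linear shadow. By \eqref{signs}, the same three curves are there given by the braid $\Delta$.

The diffeomorphism $(x,\zeta)\mapsto(x,\zeta e^{-\pi ix/3})$ from $\tilde V$ to $(\R/3\Z)\times\C$ removes the factor $\Delta$. So the closure of $(s_2s_1^{-1})^3$, which is the Borromean rings, would be isotopic to the trivial link. Hence $\kappa_1=-1$.
\end{proof}

Apply $\tau^{u(k)-u(k+1)}$ to the crossing given by Lemma \ref{negative} for $l=k+1$. We get a negative crossing of $K_i^{u(k)+1}$ and $K_j^{u(k)}$. It differs from their crossing near $x_*$, because $u(k)\ne u(k+1)$. So two of the three crossings of these curves are negative. This contradicts \eqref{signs} and proves Theorem \ref{unequal}. \qed

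\begin{thebibliography}{99}
\bibitem{ADS} Y. Antol\'{\i}n, W. Dicks, Z. \v{S}uni\'c, {\it Left relatively convex subgroups}, in: Topological Methods in Group Theory, London Math. Soc. Lecture Note Ser. 451, 2018.
\bibitem{B} J. S. Birman, {\it Braids, Links, and Mapping Class Groups}, Ann. of Math. Studies 82, Princeton, 1974.
\bibitem{BH} R. G. Burns, V. W. D. Hale, {\it A note on group rings of certain torsion-free groups}, Canad. Math. Bull. 15 (1972), 441--445.
\bibitem{CR} A. Clay, D. Rolfsen, {\it Ordered Groups and Topology}, arXiv:1511.05088.
\bibitem{F} F. T. Farrell, {\it Right-orderable deck transformation groups}, Rocky Mountain J. Math. 6 (1976), 441--447.
\bibitem{HK} J. Hoste, M. Kidwell, {\it Dichromatic link invariants}, Trans. Amer. Math. Soc. 321 (1990), 197--229.
\bibitem{M} M. Mroczkowski, {\it Diagrammatic unknotting of knots and links in the projective space}, arXiv:math/0207302.
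\bibitem{M2} M. Mroczkowski, {\it Polynomial invariants of links in the projective space}, arXiv:math/0312205.
\bibitem{N} I. Nikonov, {\it Local transformations and functorial maps}, arXiv:2301.12478.
\bibitem{S} N. Smythe, {\it Trivial knots with arbitrary projection}, J. Austral. Math. Soc. 7 (1967), 481--489.
\end{thebibliography}

\end{document}
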